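\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\title[Divisors of Picard number one, without flips]{On singular Fano varieties with a divisor of Picard number one: a proof without flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
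We give a short proof of Montero's structure theorem for mildly singular Fano varieties of Picard number three that contain a prime divisor of Picard number one. The main tools are the Cone Theorem and Kawamata--Viehweg vanishing. The existence of flips, terminalizations, Mori programs and the canonical bundle formula are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about complex Fano varieties $X$ containing a prime divisor $D$ whose curves are all numerically proportional in $X$. Equivalently, the subspace $\N_1(D,X)\subseteq\N_1(X)$ spanned by these curves is a line.

The smooth case came first. Building on work of L. Bonavero, F. Campana and J. A. Wi\'sniewski \cite{BCW02}, T. Tsukioka \cite{Tsu06} showed that a divisor of Picard number one forces $\rho_X\leq 3$ in dimension at least three. C. Casagrande and S. Druel \cite{CD15} then classified the manifolds that reach this bound. G. Della Noce \cite[Remark 5.5]{DN14} extended the bound to Fano varieties with the following property.

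\begin{itemize}
\item[($\dag$)] $X$ has dimension $n\geq 3$, it is normal, $\mathbb{Q}$-factorial, Gorenstein and canonical, and it is terminal outside a finite set.
\end{itemize}

P. Montero \cite[Theorem A]{Mon19} described the case of equality under $(\dag)$. To state his result, consider a birational contraction $f:X\to V$ and a subvariety $A\subseteq V$ of dimension $n-2$. We call $f$ the \emph{blow-up in codimension two} of $A$ if there is a closed set $S\subseteq V$, with $\dim S\leq n-3$ and $\dim f^{-1}(S)\leq n-2$, such that over $V\smallsetminus S$ the varieties $X$, $V$, $A$ are smooth and $f$ is the blow-up of $A$. We prove Montero's theorem and Della Noce's bound together.

\begin{thmx}\label{main}
Let $X$ be a Fano variety with property $(\dag)$ and $\rho_X\geq 3$, containing a prime divisor $D$ with $\dim_\mathbb{R}\N_1(D,X)=1$. Then $\rho_X=3$, and $\NE(X)$ has a face $R+\widehat R$, spanned by two extremal rays, with $D\cdot R>0$. The contractions $\sigma$, $\widehat\sigma$, $\varphi$ of $R$, $\widehat R$, $R+\widehat R$ fit in a commutative diagram
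\[
\xymatrix@R=1.2pc{ & X \ar[ld]_{\widehat{\sigma}} \ar[rd]^{\sigma} \ar[dd]^\varphi & \\
\widehat{Y} \ar[rd]_{\widehat{\pi}} & & Y \ar[ld]^{\pi} \\
& Z & }
\]
with the following properties.
\begin{enumerate}
\item Each of $\sigma$, $\widehat\sigma$ is divisorial, and is the blow-up in codimension two of an irreducible subvariety of dimension $n-2$.
\item $Y$ and $\widehat Y$ are $\mathbb{Q}$-factorial, canonical, and terminal outside a finite set. Moreover $Y$ is Fano.
\item $\varphi$ is of fiber type, and its restriction to $D$ is finite.
\item $Z$ is a $\mathbb{Q}$-factorial log terminal Fano variety. In particular its singularities are rational.
\end{enumerate}
\end{thmx}

The proof in \cite{Mon19} follows the outline of the smooth case \cite[Lemma 3.1]{CD15}, and so does ours. In \cite{Mon19} the singularities are handled by three substantial results. We replace each of them by a direct argument.

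The first is \cite[Theorem 2.2]{DN14}, which excludes small contractions with one-dimensional fibers. For terminal threefolds this goes back to X. Benveniste \cite{Ben85}. Della Noce's proof follows V. V. Shokurov \cite[Example 1]{Sho02}. It uses the existence of flips and of terminalizations \cite{BCHM10}, together with an induction on the dimension. In \S\ref{s:contr} we observe instead that the relative base ideal of $jK_X$ contains its own multiplier ideal. For a small contraction, terminality then gives a lower bound for these ideals that is independent of $j$. This is impossible, since $K_X$ is negative on the fibers. This argument is the main new point of the note.

The second is \cite[Lemma 3.3]{DN14}, which keeps track of the Gorenstein locus along a special Mori program. It is needed there because $Y$ may fail to be Gorenstein. In \S\ref{s:rho3} we examine only the fibers of contractions of $X$ itself, so the question does not arise.

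The third is \cite[Lemma 2.8]{PS09}, a consequence of the canonical bundle formula, which gives the properties of $Z$. We obtain them from a hyperplane section of $X$ and from one intersection number on a ruled surface.

\section{Notation and standard results}

We work over $\mathbb{C}$, with the terminology of \cite{KM98}. Varieties and curves are integral, and resolutions are projective. A \emph{contraction} is a surjective morphism with connected fibers between normal projective varieties. A sheaf $\cF$ is \emph{$f$-generated} if $f^*f_*\cF\to\cF$ is onto. We use the following classical facts.

\begin{itemize}
\item[(F1)] Let $V$ be a $\mathbb{Q}$-factorial log terminal Fano variety. The cone $\NE(V)$ is generated by finitely many curves. Each extremal ray $R$ has a contraction $f:V\to V'$, and $\rho_{V'}=\rho_V-1$. It is of fiber type, divisorial or small, and in the first two cases $V'$ is $\mathbb{Q}$-factorial. In the divisorial case $E=\Exc(f)$ is a prime divisor with $E\cdot R<0$, so that $K_V=f^*K_{V'}+aE$ with $a>0$. See \cite[2.5, 3.7, 3.17, 3.36, 3.39]{KM98}.

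\item[(F2)] Let $f:V\to V'$ be a birational contraction with $V$ log terminal. If $L$ is a Cartier divisor and $L-K_V$ is $f$-nef, then $R^1f_*\cO_V(L)=0$. See \cite[1-2-5, 1-2-6]{KMM87}.

\item[(F3)] Terminal varieties are smooth in codimension two. Log terminal singularities are rational, and a general hyperplane section of a log terminal variety is log terminal. If $H\to V$ is a finite surjective morphism of normal varieties, $H$ is log terminal and $K_V$ is $\mathbb{Q}$-Cartier, then $V$ is log terminal. See \cite[5.17, 5.18, 5.20, 5.22]{KM98}.

\item[(F4)] A proper birational morphism between regular integral Noetherian schemes of dimension two is a sequence of blow-ups of closed points (Zariski). See \cite[Tag 0C5R]{Stacks}.
\end{itemize}

We also need multiplier ideals \cite[Chapter 9]{Laz04}, but only their definition. Let $U$ be a normal variety with $K_U$ Cartier, and let $\fa\subseteq\cO_U$ be a non-zero ideal. Choose a resolution $g:W\to U$ on which $\fa\cO_W=\cO_W(-G)$ is invertible, and set
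\[
\cJ(\fa)=g_*\cO_W(K_W-g^*K_U-G)\subseteq\cO_U .
\]
By the projection formula this does not depend on $g$. Computing on a common resolution shows that $\fa\subseteq\fa'$ implies $\cJ(\fa)\subseteq\cJ(\fa')$.

\section{Study of the contractions with one-dimensional fibers}\label{s:contr}

Throughout this section $X$ is a Fano variety with property $(\dag)$, and $f:X\to V$ is a birational contraction, not an isomorphism, whose fibers have dimension at most one. We do not assume that $f$ contracts a single ray. Write $\omega=\cO_X(K_X)$.

The first lemma is well known; compare \cite[\S 1]{Mor88} and \cite[Theorem 1.10]{AW97}.

\begin{lemm}\label{fibers}
\leavevmode
\begin{enumerate}
\item Every non-trivial scheme-theoretic fiber $F$ of $f$ is isomorphic to $\mathbb{P}^1$, and $K_X\cdot F=-1$.
\item A coherent sheaf $\cF$ with $R^1f_*\cF=R^1f_*(\cF\otimes\omega)=0$ is $f$-generated.
\end{enumerate}
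\end{lemm}

\begin{proof}
Let $F$ be the fiber over $v\in V$. Since $R^2f_*=0$, the vanishing of $R^1f_*$ passes to quotients. Near $F$, both $\cF|_F$ and $\fm_v\cF$ are quotients of finite sums of copies of $\cF$. Hence
\begin{equation}\label{restrict}
R^1f_*\cF=0\ \Longrightarrow\ H^1(\cF|_F)=0\ \text{ and }\ (f_*\cF)_v\to H^0(\cF|_F)\text{ is onto.}
\end{equation}

By (F2) this applies to $\cO_X$ and to $\omega$. We get $h^0(\cO_F)=1$, $h^1(\cO_F)=0$ and
\[
0\leq\chi(\omega|_F)=1+K_X\cdot[F].
\]
As $-K_X$ is ample and Cartier, $K_X\cdot[F]=-1$, and $F$ is irreducible and generically reduced. Its nilradical has finite support, so it vanishes because $h^0(\cO_F)=1$. Thus $F$ is an integral curve of arithmetic genus zero, which proves (1).

In (2), the sheaf $\cF|_F$ on $\mathbb{P}^1$ satisfies $H^1(\cF|_F(-1))=0$ by \eqref{restrict}, so it is globally generated. Its sections lift by \eqref{restrict}, and Nakayama's lemma shows that $\cF$ is $f$-generated along $F$. Away from the non-trivial fibers $f$ is an isomorphism.
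\end{proof}

For $j\geq1$, let $\fb_j\subseteq\cO_X$ be the relative base ideal of $jK_X$, so that the image of $f^*f_*\omega^j\to\omega^j$ is $\fb_j\otimes\omega^j$. It is trivial outside $\Exc(f)$, and $\fb_1^j\subseteq\fb_j$. The next lemma is a relative form of the usual global generation statement for multiplier ideals \cite[\S 9.4]{Laz04}. No extra twist appears, because the polarization of the fibers is $-K_X$ itself.

\begin{lemm}\label{stable}
We have $\cJ(\fb_j)\subseteq\fb_j$ for every $j\geq1$.
\end{lemm}

\begin{proof}
Take a resolution $g:W\to X$ with $\fb_j\cO_W=\cO_W(-G)$. The divisor $M=jg^*K_X-G$ is $(f\circ g)$-generated, so $M$ and $M-g^*K_X$ are nef over $V$. The sheaf $\cF=\cJ(\fb_j)\otimes\omega^j$ satisfies
\[
\cF=g_*\cO_W(K_W+M-g^*K_X),\qquad \cF\otimes\omega=g_*\cO_W(K_W+M).
\]
By the Leray spectral sequence, $R^1f_*(g_*\,\cdot\,)$ injects into $R^1(f\circ g)_*(\,\cdot\,)$. So $R^1f_*$ vanishes on both sheaves, by (F2). By Lemma \ref{fibers}(2), $\cF$ is an $f$-generated subsheaf of $\omega^j$. It is therefore contained in $\fb_j\otimes\omega^j$.
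\end{proof}

We now iterate this inclusion. The use of a fixed ample twist, to which the canonical divisor is added one copy at a time, is borrowed from Y.-T. Siu's work on plurigenera \cite{Siu98}; see also \cite{Kaw99}. An extension theorem of that kind appears in H. Takagi's study of Gorenstein fourfold flips \cite{Tak99}.

\begin{prop}\label{nosmall}
The contraction $f$ is not small.
\end{prop}

\begin{proof}
Suppose that $\Exc(f)$ has codimension at least two. Let $U\subseteq X$ be the complement of the finitely many non-terminal points. Fix a resolution $g:W\to U$ with $\fb_1\cO_W=\cO_W(-G)$, and put $\Delta=K_W-g^*K_U\geq 0$. The divisor $G$ is $g$-exceptional because $f$ is small. Every $g$-exceptional prime divisor appears in $\Delta$ because $U$ is terminal. Hence
\begin{equation}\label{terminal}
G\leq r\Delta\quad\text{for some integer }r\geq1.
\end{equation}
Since $g$ is the blow-up of an ideal, there is an effective divisor $P$ on $W$ such that $-P$ is $g$-ample. Replacing $P$ by a multiple, we may assume that $i\Delta-P$ is $g$-generated for $0\leq i<r$. As $-G$ is $g$-generated, so is $i\Delta-P-kG$ for these $i$ and all $k\geq0$.

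Fix $j\geq 1$, and call a divisor $N$ on $W$ \emph{admissible} if $g_*\cO_W(N)\subseteq\fb_j|_U$. A divisor smaller than an admissible one is admissible. Moreover,
\begin{equation}\label{step}
N\text{ admissible and $g$-generated}\ \Longrightarrow\ N+\Delta\text{ admissible}.
\end{equation}
Indeed, the ideal $\fa=g_*\cO_W(N)$ then satisfies $\fa\cO_W=\cO_W(N)$, so on $U$ we have $g_*\cO_W(N+\Delta)=\cJ(\fa)\subseteq\cJ(\fb_j)\subseteq\fb_j$ by Lemma \ref{stable}.

In the same way $g_*\cO_W(\Delta-jG)=\cJ(\fb_1^j)\subseteq\fb_j$ on $U$, so $-P-jG$ is admissible. Suppose that $-P-kG$ is admissible for some $k\geq1$. Applying \eqref{step} $r$ times shows that $r\Delta-P-kG$ is admissible, and then so is $-P-(k-1)G$, by \eqref{terminal}. By descending induction $-P$ is admissible. Since $P$ does not depend on $j$, we have shown that
\begin{equation}\label{uniform}
0\neq g_*\cO_W(-P)\subseteq\fb_j|_U\quad\text{for all }j\geq1.
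\end{equation}

Now let $\xi$ be the generic point of a curve contracted by $f$. It lies in $U$. For $m\geq 1$, let $C_m\subseteq X$ be the scheme-theoretic closure of $\Spec(\cO_{X,\xi}/\fm_\xi^m)$. This is a one-dimensional projective scheme without embedded points, on which $\omega^{-1}$ is ample. By Serre duality and Serre vanishing, $H^0(C_m,\omega^j|_{C_m})=0$ for $j\gg0$. For such $j$, all sections of $\omega^j$ defined near $C_m$ vanish on $C_m$, so $\fb_{j,\xi}\subseteq\fm_\xi^m$. Therefore $\bigcap_j\fb_{j,\xi}\subseteq\bigcap_m\fm_\xi^m=0$, which contradicts \eqref{uniform}.
\end{proof}

\begin{rema}
Terminality enters only through \eqref{terminal}. It cannot be dropped: the proposition fails for some Gorenstein canonical Fano varieties with a curve of non-terminal points \cite[Example 2.11]{DN14}.
\end{rema}

\begin{prop}\label{blowup}
Assume that $f$ is the contraction of an extremal ray. Then $f$ is divisorial, and it is the blow-up in codimension two of the irreducible $(n-2)$-dimensional subvariety $A=f(\Exc(f))$. The variety $V$ is $\mathbb{Q}$-factorial, canonical, and terminal outside a finite set.
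\end{prop}

\begin{proof}
By Proposition \ref{nosmall} and (F1), $E=\Exc(f)$ is a prime divisor, $V$ is $\mathbb{Q}$-factorial, and $K_X=f^*K_V+aE$ with $a>0$. The fibers of $E\to A$ are curves, so $\dim A=n-2$. Any exceptional divisor $\Gamma\neq E$ over $V$ is exceptional over $X$, and its discrepancies satisfy $a(\Gamma,V)\geq a(\Gamma,X)$. Hence $V$ is canonical, and it is terminal away from the images of the non-terminal points of $X$.

By (F3), $S=\Sing(V)\cup f(\Sing(X))\cup\Sing(A)$ has dimension at most $n-3$, so it misses the generic point $\eta$ of $A$. Thus (F4) applies to $f$ over $\Spec\cO_{V,\eta}$. There is just one exceptional curve, as $E$ is irreducible, so there is just one blow-up. Consequently $f$ agrees with the blow-up of $A$ over an open neighborhood $V_0$ of $\eta$. It also does so over $V\smallsetminus A$. We add $A\smallsetminus V_0$ to $S$, and note that $\dim f^{-1}(S)\leq\dim S+1\leq n-2$.
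\end{proof}

\section{The case $\rho_X=3$}\label{s:rho3}

The following lemma, and the choice of two successive rays below, come from the smooth case \cite[Lemma 3.1]{CD15}, which adapts \cite{BCW02,Tsu06}. Components of the fibers of a composite contraction are also counted in \cite[\S 3]{Rom16}.

\begin{lemm}\label{ray}
Let $V$ be a $\mathbb{Q}$-factorial log terminal Fano variety with $\rho_V\geq2$, and let $D_V$ be a prime divisor with $\dim_\mathbb{R}\N_1(D_V,V)=1$. Then some extremal ray $R$ has $D_V\cdot R>0$. Its contraction $f:V\to V'$ is finite on $D_V$, and every non-trivial fiber of $f$ is one-dimensional and meets $D_V$. If $f$ is of fiber type, then $\rho_V=2$.
\end{lemm}

\begin{proof}
The divisor $D_V$ is positive on some curve, hence on some extremal ray $R$. It then meets every non-trivial fiber of $f$. If $f$ contracts one curve of $D_V$, it contracts all of them. Then $f(D_V)$ is a point, and $f$ has only one non-trivial fiber. Since $V'$ is not a point, $f$ is divisorial with exceptional divisor $D_V$, and $D_V\cdot R<0$, a contradiction. So $f$ is finite on $D_V$.

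A fiber of dimension at least two would meet the $\mathbb{Q}$-Cartier divisor $D_V$ in positive dimension, so there is none. If $f$ is of fiber type, then $f(D_V)=V'$. All curves of $V'$ are then numerically proportional, so $\rho_{V'}=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the contraction $\sigma$.}
Let $\sigma:X\to Y$ contract a ray $R$ given by Lemma \ref{ray} for $D$. It is birational because $\rho_X\geq3$, so Proposition \ref{blowup} applies to it. Put $E=\Exc(\sigma)$, $A=\sigma(E)$ and $D_Y=\sigma(D)$. By Lemma \ref{ray}, $D_Y$ is a prime divisor containing $A$. Its curves are images of curves of $D$, so they are all numerically proportional.

We have $\sigma^*(-K_Y)=-K_X+aE$ with $a>0$. Thus $-K_Y$ is positive on every curve not contained in $A$. A curve in $A$ is numerically a positive multiple of a curve of $D_Y$ not contained in $A$, so $-K_Y$ is positive on it too. The cone $\NE(Y)=\sigma_*\NE(X)$ is finitely generated, so $Y$ is Fano by Kleiman's criterion.

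\smallskip
\emph{Step 2: the diagram.}
Let $\pi:Y\to Z$ contract a ray $Q$ given by Lemma \ref{ray} for $D_Y$, and put $\varphi=\pi\circ\sigma$. Then $\varphi$ is finite on $D$. The fibers of $\pi$ have dimension at most one and meet $A\subseteq D_Y$ in finite sets, so the fibers of $\varphi$ have dimension at most one.

The curves contracted by $\varphi$ span a two-dimensional face of $\NE(X)$ containing $R$. Let $\widehat R$ be its other ray, and let $\widehat\sigma:X\to\widehat Y$ be the contraction of $\widehat R$. Then $\varphi$ factors as $\widehat\pi\circ\widehat\sigma$, so the fibers of $\widehat\sigma$ have dimension at most one. By Proposition \ref{blowup}, the union $\widehat E$ of the curves with class in $\widehat R$ is either $X$ or a prime divisor. These curves are sent by $\sigma$ to curves with class in $Q$. None of them lies in $E$, because $\pi$ is finite on $A$.

\smallskip
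\emph{Step 3: $\varphi$ is of fiber type and $\widehat\sigma$ is birational.}
We claim that $\widehat E$ meets $E$. Otherwise $T=\sigma(\widehat E)$ is a prime divisor disjoint from $A$, and so different from $D_Y$. It meets $D_Y$, because $D_Y\cdot Q>0$. Hence $T$ has positive degree on some curve of $D_Y$. It has degree zero on the curves of $A\subseteq D_Y$, which exist since $n\geq3$. This contradicts the proportionality of the curves of $D_Y$.

Thus some curve $C$ with class in $\widehat R$ meets $E$. The fiber of $\varphi$ containing $C$ also contains a curve contracted by $\sigma$, so it is reducible. By Lemma \ref{fibers}(1), $\varphi$ is not birational. Hence $\varphi$ and $\pi$ are of fiber type, $\dim Z=n-1$, and $Z$ is $\mathbb{Q}$-factorial by (F1). Lemma \ref{ray} gives $\rho_Y=2$, so $\rho_X=3$ and $\rho_Z=1$.

Since $C\not\subseteq E$, we also have $E\cdot\widehat R>0$. Every curve with class in $\widehat R$ therefore meets $E$, and $\varphi(\widehat E)\subseteq\varphi(E)=\pi(A)\neq Z$. So $\widehat\sigma$ is birational, and Proposition \ref{blowup} applies to it. This proves (1), (2) and (3).

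\smallskip
\emph{Step 4: the base $Z$.}
Both arguments here are classical. The second is a numerical form of the discriminant formula for conic bundles, as used in \cite{MM83}.

Given $z\in Z$, a general hyperplane section $H\subseteq X$ contains no component of $\varphi^{-1}(z)$. So $H\to Z$ is finite and surjective over a neighborhood of $z$. By (F3), $Z$ is log terminal and has rational singularities.

Let $B\subseteq Z$ be the intersection of $n-2$ general very ample divisors. It is a smooth curve that avoids $\Sing(Z)$ and $\varphi(\Sing(X))$, since both have dimension at most $n-3$. By Bertini's theorem $\Sigma=\varphi^{-1}(B)$ is a smooth connected surface, and adjunction gives $K_{\Sigma/B}=(K_X-\varphi^*K_Z)|_\Sigma$. A general fiber $F$ of $\Sigma\to B$ has $K_\Sigma\cdot F=K_X\cdot F<0$, so $F\cong\mathbb{P}^1$ and $K_X\cdot F=-2$. Thus $\Sigma$ is an iterated blow-up of a $\mathbb{P}^1$-bundle over $B$, and
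\[
0\ \geq\ K_{\Sigma/B}^2\ =\ (K_X|_\Sigma)^2+4\,K_Z\cdot B .
\]
As $-K_X$ is ample, $(K_X|_\Sigma)^2>0$, and hence $K_Z\cdot B<0$. Since $\rho_Z=1$, the divisor $-K_Z$ is ample. This proves (4).
\end{proof}

\end{document}
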